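\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\title[A short proof of a zero-one law]{A short proof of the zero-one law for random subgroups of $\operatorname{PSL}_2(K)$ and $\operatorname{Aut}^0(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\diag}{diag}

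\begin{document}

\begin{abstract}
Let $A$ be $\PSL_2(K)$, for a non-Archimedean local field $K$ of characteristic $\ne 2$, or the group $\Aut^0(T)$ of colour preserving automorphisms of a regular tree. Glasner proved that for $k\ge 3$ the group $\Aut(F_k)$ acts ergodically on the homomorphisms $F_k\to A$ with dense image. We give a short proof that quotes only textbook facts. In particular, Pink's classification of compact subgroups and the results built on it are replaced by two limits of $2\times 2$ matrices. With one more computation the proof also covers characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random dense subgroups}
Let $A$ be a second countable locally compact group. The basis $x_1,\dots,x_k$ of the free group $F_k$ identifies $\Hom(F_k,A)$ with $A^k$, which we equip with Haar measure. The group $\Gamma=\Aut(F_k)$ acts on this space by pre-composition. It does not change the image of a homomorphism, so it preserves the $G_\delta$ set
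\[
D=D_{k,A}=\{\eta\in\Hom(F_k,A)\mid \overline{\eta(F_k)}=A\}.
\]
\begin{question}[Goldman--Wiegold]
Suppose that fewer than $k$ elements suffice to generate a dense subgroup of $A$. Is the action of $\Gamma$ on $D$ ergodic?
\end{question}
A positive answer is a zero-one law: each measurable property of the subgroup $\eta(F_k)$ holds on a null or on a conull subset of $D$.

\subsection{The main theorem}
From now on $A$ is one of the following groups:
\begin{itemize}
\item $\PSL_2(K)$, where $K$ is a non-Archimedean local field with $\chr(K)\ne2$;
\item $\Aut^0(T)$, the group of automorphisms of the $(q+1)$-regular tree $T$, $q\ge 2$, that preserve the $2$-colouring of its vertices.
\end{itemize}

\begin{maintheorem}[Glasner \cite{Gla09}]
If $k\ge3$, then $D_{k,A}$ has infinite Haar measure and $\Aut(F_k)$ acts on it ergodically.
\end{maintheorem}

We keep the plan of \cite{Gla09}. Every orbit in $D$ contains a tuple that begins with an elliptic element $a$ and a hyperbolic element $b$; almost every such pair generates a dense subgroup; and ergodicity follows by Fubini's theorem. The difficulty lies in the second step, which is where the main simplification takes place.

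For $\PSL_2(K)$, the original proof of that step combines Pink's classification of compact subgroups \cite{Pin98}, the random generation results of Barnea and Larsen \cite{BL04}, a criterion of Shalom \cite{Sha00}, and Tits' theorem on open unbounded subgroups \cite{Pra82}. We use none of these, and no Zariski closures or Lie algebras. We take $b$ diagonal and conjugate small elements of $\overline{\langle a,b\rangle}$ by high powers of $b$. Done once, this produces a nontrivial unipotent element. Done again, it shows that the group of upper unipotents so obtained is stable under multiplication by $a_{11}^2$, which generically forces it to be all of $K$.

For $\Aut^0(T)$, the original proof quotes a theorem of Ab\'ert and Glasner \cite{AG09}, which rests on the construction of a sequence of independent random automorphisms of rooted trees. We deduce it from one identity and the continuity of translation in $L^1$.

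The first step is proved by a single Stallings fold. In the third step two transpositions of coordinates settle all $k\ge3$ at once. (The arXiv version of \cite{Gla09} treats $k=3$ separately, using a non-null rectangle inside a non-null subset of $A^2$. Such a rectangle need not exist, and we do not need one.)

\subsection{History and sources}
For finite simple groups the question above is Wiegold's conjecture; see Lubotzky's survey \cite{Lub11}. For compact connected Lie groups it was raised by Goldman \cite{Gol07}, who settled $\SU_2$, and answered by Gelander \cite{Gel08}. Minsky \cite{Min13} showed that the answer is negative for $\PSL_2(\R)$ and $\PSL_2(\C)$. Gelander and Minsky \cite{GM13} proved ergodicity on the redundant representations into a large class of simple algebraic groups over local fields. This gives a second proof for $\PSL_2(K)$, which again uses the theorems of Pink and Tits and the Nielsen method of Weidmann \cite{Wei02}, and which does not cover $\Aut^0(T)$ or characteristic $2$. Recently Glasner and Levinson-Sela \cite{GLS26} proved, with no exceptional nullset, that for $k\ge3$ every homomorphism $F_k\to\PSL_2(\Q_p)$ with dense torsion-free image is redundant.

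Besides the plan, we borrow the following ideas. Lemma \ref{lem:fold} is a case of a theorem of Weidmann \cite[Theorem 7]{Wei02}, and we prove it by the standard folding method of Stallings \cite{Sta83}. The first return powers $b^{-m}a^nb^m$ and the half-trees along the axis of $b$ in Section \ref{sec:tree} come from \cite{AG09}, which builds on \cite{AV05}. The finiteness of the set of intermediate fields in Lemma \ref{lem:ring} is used for the same purpose in \cite{Gla09,GM13}. Conjugating by powers of a hyperbolic element is familiar from the Mautner phenomenon and from the theory of contraction groups \cite{BW04}. The use of dense subgroups on fibres in Section \ref{sec:main} is as in \cite{Gel08,Gla09}. What is new, to our knowledge, is the proof of Theorem \ref{thm:SL}, the perturbation argument for Theorem \ref{thm:tree}, and Remark \ref{rem:two}.

\section{Notation and preliminary results}

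\subsection{Nielsen transformations}
By Nielsen's theorem, the action of $\Gamma$ on $A^k$ is generated by the following moves: permuting the entries, inverting an entry, and replacing $a_j$ by $a_ja_i^{\pm1}$ for some $i\ne j$. Each move takes nullsets to nullsets, hence so does every element of the countable group $\Gamma$.

\subsection{Elliptic and hyperbolic elements}
When $A=\PSL_2(K)$ we let $T$ be its Bruhat--Tits tree. The following facts can be found in \cite{Ser80}. In both cases $A$ is non-compact, preserves the $2$-colouring of $T$, and has infinite profinite open vertex stabilizers $A_v$. It is the disjoint union of two non-empty open sets, $\Ell$ and $\Hyp$. The \emph{elliptic} elements are those that fix a vertex. A \emph{hyperbolic} element translates along a bi-infinite geodesic, its axis. The hyperbolic elements of $\PSL_2(K)$ are the conjugates of the matrices $\diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Finally, if $a_1,\dots,a_k$ and all the products $a_ja_i$ are elliptic, then $\langle a_1,\dots,a_k\rangle$ fixes a vertex \cite[I.6.5, Corollary 2]{Ser80}.

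\subsection{The Nielsen method in one fold}

\begin{lemma}\label{lem:fold}
Let $F_k$ act on a tree $T$, preserving its $2$-colouring, so that every vertex has a nontrivial stabilizer. Then some member of some basis of $F_k$ fixes a vertex.
\end{lemma}

\begin{proof}
Consider finite connected graphs $X$, together with an identification of $F_k$ with the deck group of the universal cover $\tilde X$ and an equivariant map $\phi:\tilde X\to T$ that sends edges to edges. Unless some $x_i$ is already elliptic, an example is the rose whose $i$-th petal is subdivided into $d(v,x_iv)$ edges, for a vertex $v$ of $T$. Choose $X$ with as few edges as possible. The colouring of $T$ induces one of $X$, so no edge of $X$ is a loop.

Since $F_k$ acts freely on $\tilde X$, the map $\phi$ is not injective. A locally injective map between trees is injective, so some vertex $y$ has distinct neighbours $y',y''$ with $\phi(y')=\phi(y'')$. The edges $[y,y']$ and $[y,y'']$ project to distinct edges $e',e''$ of $X$ with the same initial vertex.

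Suppose that $e'$ and $e''$ have different terminal vertices. Then identifying $e'$ with $e''$ is a homotopy equivalence $X\to X'$, and $\tilde X'$ is obtained from $\tilde X$ by identifying $g[y,y']$ with $g[y,y'']$ for all $g\in F_k$. Thus $\phi$ factors through $\tilde X'$, contrary to minimality.

Therefore $e'$ and $e''$ form a cycle, which represents an element $g\in F_k$ with $gy'=y''$. This element belongs to the basis given by any spanning tree containing $e'$, and it fixes $\phi(y')$.
\end{proof}

\begin{corollary}\label{cor:orbit}
For $k\ge2$, every $\Gamma$-orbit in $D$ meets $\Ell\times\Hyp\times A^{k-2}$.
\end{corollary}

\begin{proof}
A dense subgroup meets every $A_v$ nontrivially, so by the lemma the orbit contains a tuple with an elliptic entry. If all the entries are elliptic, then some $a_ja_i$ with $i\ne j$ is hyperbolic, because a dense subgroup fixes no vertex; replace $a_j$ by $a_ja_i$. Now permute the entries.
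\end{proof}

\subsection{An elliptic and a hyperbolic element of $\Aut^0(T)$}\label{sec:tree}
Deleting an edge of $T$ leaves two \emph{half-trees}, each rooted at an endpoint of that edge. An automorphism is \emph{supported} on a half-tree if it fixes every vertex outside it.

\begin{theorem}[\cite{AG09}]\label{thm:tree}
Let $A=\Aut^0(T)$ and $b\in\Hyp$. Then $\langle a,b\rangle$ is dense in $A$ for almost every $a\in\Ell$.
\end{theorem}

\begin{proof}
It suffices to fix a vertex $v$ and consider $a\in A_v$. Call a half-tree \emph{axial} if the deleted edge lies on the axis of $b$.

\smallskip\noindent
\emph{Claim. Let $u\in A$ be supported on an axial half-tree $Y$, and let $B$ be a ball in $Y$ around the root. For almost every $a\in A_v$, some element of $\langle a,b\rangle$ agrees with $u$ on $B$.}
\smallskip

Let $P(a)$ be the group of permutations of $B$ induced by those elements of $\langle a,b\rangle$ that preserve $Y$. The function $P$ takes finitely many values, and it is measurable because each set $\{a\mid\sigma\in P(a)\}$ is open. After inverting $b$ if necessary, the half-trees $b^mY$ decrease to the empty set. The element $u_m=b^mub^{-m}$ is supported on $b^mY$, so $u_m\to1$.

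Take $m$ so large that $v\notin b^mY$. The half-trees $a^ib^mY$ all miss $v$ and have their roots at the same distance from $v$. Hence they are finite in number, and any two are equal or disjoint. Let $n\ge1$ be minimal with $a^nb^mY=b^mY$. Since $u_m$ acts trivially on $a^ib^mY$ for $0<i<n$, we have $(au_m)^n=a^nu_m$ on $b^mY$. In other words,
\[
b^{-m}(au_m)^nb^m=(b^{-m}a^nb^m)\,u\qquad\text{on } Y.
\]
The left side induces an element of $P(au_m)$, and the bracket on the right induces an element of $P(a)$. So $u|_B\in P(a)$ whenever $P(au_m)=P(a)$. Translation is continuous in $L^1(A_v)$, so the measure of $\{a\in A_v\mid P(au_m)\ne P(a)\}$ tends to $0$. The claim follows.

There are countably many triples $(Y,B,u|_B)$, so almost every $a$ satisfies the claim for all of them. Fix such an $a$ and put $H=\overline{\langle a,b\rangle}$. If $u$ is supported on an axial half-tree, then it is supported on every larger one, and we can choose $Y$ and $B$ so that $B$ contains any given finite set of vertices. Hence $u\in H$.

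The stabilizer $A_e$ of an edge $e$ is the product of the groups supported on its two half-trees. Thus $H$ contains $A_e$ for every edge $e$ of the axis. A vertex of the axis lies on two such edges, and as $q+1\ge3$, their stabilizers generate a group that is transitive on the edges at that vertex. So, for $e$ on the axis, the orbit $He$ contains all edges adjacent to $e$, and by connectedness it contains all edges of $T$. Since $H\supset A_e$, we get $H=A$.
\end{proof}

\subsection{Closed subrings of a local field}

\begin{lemma}\label{lem:ring}
Let $K$ be a non-Archimedean local field, and let $s\in K$ with $|s|>1$. For almost every $x\in K$, no proper closed subring of $K$ contains $s$, $s^{-1}$ and $x$.
\end{lemma}

\begin{proof}
A closed subring containing $s^{\pm1}$ is a field. Indeed, if $z\ne0$ belongs to it, then so does some $y=z^is^j$ with $i\ge1$, $j\in\Z$ and $|y|=1$. As the group of units of the ring of integers is profinite, the subring also contains $y^{-1}=\lim y^{n!-1}$, and hence $z^{-1}$.

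Let $E$ be the smallest such subring. It is a non-discrete closed subfield, so $[K:E]<\infty$ by local compactness. We have $K=E(\zeta,\pi)$, where $\pi$ is a uniformizer and $\zeta$ generates the roots of unity of order prime to the residue characteristic, since this subfield is closed and dense. As $\zeta$ is separable over $E$, the primitive element theorem shows that $K/E$ is simple, so it has only finitely many intermediate fields. Each of them other than $K$ is a proper $E$-subspace, and hence a nullset.
\end{proof}

\subsection{An elliptic and a hyperbolic element of $\PSL_2(K)$}

\begin{theorem}[\cite{Gla09}]\label{thm:SL}
Let $A=\PSL_2(K)$ and $b\in\Hyp$. Then $\langle a,b\rangle$ is dense in $A$ for almost every $a\in\Ell$.
\end{theorem}

\begin{proof}
Lift to $\SL_2(K)$, and conjugate so that $b=\diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$. On the conull set $a_{12}\neq0$ the entries $a_{11},a_{12},a_{22}$ are coordinates, in which Haar measure has the same nullsets as the Haar measure of $K^3$. So almost every elliptic $a$ has the following properties:
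\begin{enumerate}
\item[(i)] $a_{12}\ne0$ and $a$ has infinite order;
\item[(ii)] no proper closed subring of $K$ contains $\lambda^2$, $\lambda^{-2}$ and $a_{11}^2$.
\end{enumerate}
For (i), note that the elements of finite order have only countably many traces. For (ii), use Lemma \ref{lem:ring} and the fact that squaring is a local analytic isomorphism of $K^\times$, since $\chr(K)\ne2$.

Fix such an $a$, and put
\[
H=\overline{\langle a,b\rangle},\qquad
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
V=\{x\in K\mid u(x)\in H\}.
\]
Then $V$ is a closed additive subgroup of $K$. Conjugation by $b^m$ fixes the diagonal entries of a matrix, and multiplies its upper right and lower left entries by $\lambda^{2m}$ and $\lambda^{-2m}$ respectively. Hence $\lambda^{\pm2}V=V$, and for $h_j\in H$ and integers $m_j\ge0$,
\begin{equation}\label{eq:zoom}
h_j\to1\quad\text{and}\quad\lambda^{2m_j}(h_j)_{12}\to x\qquad\Longrightarrow\qquad x\in V,
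\end{equation}
because $b^{m_j}h_jb^{-m_j}\to u(x)$. We apply this twice.

\smallskip
\emph{First, $V\ne0$.} Take $h_j=a^{j!}$, which tends to $1$ because $a$ lies in a profinite group. By the Cayley--Hamilton theorem, $h_j=\alpha_ja+\beta_jI$ for some scalars $\alpha_j,\beta_j$. By (i), $h_j\ne\pm I$, so $\alpha_j\neq0$ and $(h_j)_{12}=\alpha_ja_{12}\ne0$. For large $j$ we can therefore choose $m_j\ge0$ with $1\le|\lambda^{2m_j}(h_j)_{12}|<|\lambda|^2$. A subsequence of these numbers converges to a nonzero limit, which lies in $V$ by \eqref{eq:zoom}.

\smallskip
\emph{Second, $a_{11}^2V\subset V$.} Given $x\in V$, take $h_j=a\,u(\lambda^{-2j}x)\,a^{-1}\in H$. Then $h_j\to1$ and $(h_j)_{12}=\lambda^{-2j}a_{11}^2x$. So $a_{11}^2x\in V$, by \eqref{eq:zoom} with $m_j=j$.

\smallskip
Thus the closed subring $\{r\in K\mid rV\subset V\}$ contains $\lambda^{\pm2}$ and $a_{11}^2$. By (ii) it is $K$, and as $V\ne0$ we conclude that $V=K$. Interchanging the two basis vectors and replacing $b$ by $b^{-1}$, we see that for almost every $a$ the group $H$ contains the lower unitriangular matrices as well. The upper and lower unitriangular matrices generate $\SL_2(K)$.
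\end{proof}

\begin{remark}\label{rem:two}
The hypothesis $\chr(K)\ne2$ is used only for (ii), and it can be removed from Theorem \ref{thm:SL}, and so from the Main Theorem, as follows. Let $\chr(K)=2$. The squares form a null subfield $K^2$ with $[K:K^2]=2$. The set $\{r\mid r^2V\subset V\}$ is a closed subring containing $\lambda^{\pm1}$ and $a_{11}$. By Lemma \ref{lem:ring} it is $K$ for almost every $a$, and then $V$ is a vector space over $K^2$. Along the subsequence chosen above, $\lambda^{2m_j}\alpha_j$ converges to some $c\ne0$. Applying \eqref{eq:zoom} to $ga^{j!}g^{-1}$ gives $c\,(gag^{-1})_{12}\in V$ for all $g\in H$. For $g=1$ and $g=ab$ these elements are
\[
ca_{12}\qquad\text{and}\qquad ca_{12}\bigl[(\lambda^2-1)a_{11}^2+\lambda^{-2}+(1-\lambda^{-2})a_{11}a_{22}\bigr].
\]
They are independent over $K^2$ when $a_{11}a_{22}\notin K^2$, which holds for almost every $a$. So again $V=K$.
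\end{remark}

\section{Proof of the main theorem}\label{sec:main}

Let $O=\Ell\times\Hyp\times A^{k-2}$. By Theorem \ref{thm:tree} or \ref{thm:SL} and Fubini's theorem, almost every pair in $\Ell\times\Hyp$ generates a dense subgroup, so $O\setminus D$ is null. Since $k\ge3$ and $A$ is not compact, $O$ has infinite measure. Hence so does $D$.

Let $C\subset D$ be measurable and $\Gamma$-invariant, and let $f:A^k\to\{0,1\}$ be its indicator function. By invariance under Nielsen transformations, the function $f(a,b,\,\cdot\,)$ on $A^{k-2}$ is invariant under right translation by $\langle a,b\rangle^{k-2}$. A dense subgroup acts ergodically by translation on the ambient group \cite[Lemma 2.2.13]{Zim84}. So there is a measurable function $\varphi$ on $\Ell\times\Hyp$ with
\[
f(a,b,a_3,\dots,a_k)=\varphi(a,b)\qquad\text{almost everywhere on }O.
\]
But $f$ is also invariant under permutations of the entries. Thus, for almost all $a,a'\in\Ell$, $b,b'\in\Hyp$ and almost all values of the last $k-3$ entries,
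\begin{align*}
\varphi(a,b)&=f(a,b,b',\dots)=f(a,b',b,\dots)=\varphi(a,b'),\\
\varphi(a,b')&=f(a,b',a',\dots)=f(a',b',a,\dots)=\varphi(a',b').
\end{align*}
Therefore $\varphi$ is essentially constant. Replacing $C$ by $D\setminus C$ if necessary, we may assume that $C\cap O$ is null. By Corollary \ref{cor:orbit}, the countably many $\Gamma$-translates of $C\cap O$ cover $C$. So $C$ is null, and the action is ergodic. \qed

\end{document}
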